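\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{tlem}{Lemma}
\newtheorem{tthm}[tlem]{Theorem}
\newtheorem{tcor}[tlem]{Corollary}
\newtheorem{tdef}[tlem]{Definition}
\newtheorem{trem}[tlem]{Remark}
\def \P { \mathcal{P} }
\def \Q { \mathcal{Q} }
\def \K { \mathcal{K} }
\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\HSTAB}{HSTAB}

\begin{document}

\begin{frontmatter}

\title{A complete description of the coloring polytope of cactus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the polytope of the standard assignment formulation for vertex coloring. Delle Donne and
Marenco conjectured that odd hole inequalities complete its description for cycles and cacti. We prove
this conjecture for any number of colors, together with an integral min-max relation, for all graphs
whose blocks are cycles or complete graphs. We also prove that no other graph admits this description
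for every number of colors.
\end{abstract}

\end{frontmatter}

\section{Introduction} \label{SINTRO}

Many allocation problems ask for an assignment of resources to tasks in which conflicting tasks receive
different resources. Vertex coloring is the usual model for them. Given a simple graph $G=(V,E)$, a
\emph{$k$-coloring} of $G$ is a mapping $c:V\to\{1,\ldots,k\}$ that takes different values on adjacent
vertices. We do not require that all the colors be used.

In applications, a vertex often has a list of admissible colors, or a cost for each color. These variants
are linear optimization problems over a single polytope $\P(G,k)$, which has a coordinate for each pair
formed by a vertex and a color. Formulations with these variables, usually with extra variables that
record the colors in use, are the basis of cutting-plane algorithms, and many of their facets are known
\cite{COLL,MDZ}. Complete linear descriptions are rare, even for tree-like graphs, on which list coloring
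can be solved by dynamic programming \cite{JS}.

Delle Donne and Marenco \cite{DDM} undertook the search for such descriptions. They showed that $\P(G,k)$
is a face of the stable set polytope of an auxiliary graph, the Cartesian product of $G$ and $K_k$, and
they described $\P(G,k)$ for trees and block graphs. In those cases the product is perfect (see also
\cite{RP}), so clique inequalities suffice. When $G$ has a chordless cycle of length at least four and
$k\geq 3$, the product has odd holes, and these give further valid inequalities. It is conjectured in
\cite{DDM} that they complete the description of $\P(G,k)$ when $G$ is a cycle and, more generally, a
cactus. To our knowledge, the conjecture has remained open even for cycles and three colors.

The purpose of this paper is to prove the conjecture and to determine exactly how far it extends. Let $\K$
be the class of graphs in which every block is a cycle or a complete graph. We show that clique and odd
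hole inequalities describe $\P(G,k)$ for all $k$ if and only if $G\in\K$. The proof of sufficiency relies
on a theorem of Gerards \cite{GERARDS} about graphs with no odd-$K_4$. That theorem does not apply to the
product itself. We show that, once suitable clique inequalities have been subtracted from an objective
function, it applies to the support of what remains.

In Section \ref{SPOLY} we introduce the polytope and list its odd hole inequalities explicitly. Section
\ref{SMAIN} contains the proof of the conjecture, a proof that none of these inequalities is redundant,
and an extension to correspondence colorings. Section \ref{SCONV} deals with the graphs outside $\K$.\\

We close this section with some terminology.

A \emph{block} is a maximal connected subgraph that has no cut vertex of its own. A \emph{cactus} is a
graph whose blocks are cycles, edges or isolated vertices, so every cactus belongs to $\K$. A
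\emph{hole} is an induced cycle of length at least four, and we identify it with its vertex set. A
\emph{theta} is a simple graph formed by three internally disjoint paths with the same two ends, which are
called its \emph{branch vertices}. One of the paths may be a single edge. An \emph{odd-$K_4$} is a
subdivision of $K_4$ in which all four triangles have become odd cycles. The chromatic number of $G$ is
$\chi(G)$.

Given a graph $H$, the polytope $\STAB(H)$ is the convex hull of the incidence vectors of its stable sets,
and $\alpha(H,w)$ is the maximum weight of a stable set for the weights $w$. The incidence vector of a set
$U$ is $\mathbf{1}_U$, and $x(U)=\sum_{z\in U}x_z$. The polytope $\HSTAB(H)$ is given by $x\geq 0$ and
\[ x(K)\leq 1 ~~\textrm{for each clique $K$}, \qquad
   x(O)\leq \frac{|O|-1}{2} ~~\textrm{for each odd hole $O$}. \]
It contains $\STAB(H)$, and $H$ is \emph{h-perfect} if the two polytopes are equal.

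\section{The polytope $\P(G,k)$} \label{SPOLY}

We represent a $k$-coloring by binary variables $x_{vj}$, where $x_{vj}=1$ means that $v$ has color $j$.
The polytope $\P(G,k)$ is the convex hull of these vectors. Its points satisfy
\begin{align}
 & \sum_{j=1}^k x_{vj}=1, & &\forall~ v\in V, \label{RASSIGN}\\
 & \sum_{v\in K} x_{vj}\leq 1, & &\forall~ \textrm{maximal clique $K$ of $G$},~ 1\leq j\leq k,
   \label{RCLIQUE}\\
 & x_{vj}\geq 0, & &\forall~ v\in V,~ 1\leq j\leq k. \label{RNONNEG}
\end{align}

Let $G_k$ be the Cartesian product of $G$ and $K_k$. To distinguish it from $G$, we call its vertices
\emph{nodes}. The nodes are the pairs $(v,j)$, and two different nodes $(u,i)$ and $(v,j)$ are adjacent
when $u=v$, or when $i=j$ and $uv\in E$. The clique $\{v\}\times\{1,\ldots,k\}$ is the \emph{fiber} of
$v$. Given lists $L(v)\subset\{1,\ldots,k\}$, we denote by $G_L$ the subgraph of $G_k$ induced by the
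nodes $(v,j)$ with $j\in L(v)$. A list that is not specified is empty.

The $k$-colorings are the stable sets of $G_k$ that meet every fiber. Hence, as shown in \cite{DDM},
$\P(G,k)$ is the face of $\STAB(G_k)$ defined by (\ref{RASSIGN}).

\begin{tdef}
The \emph{odd hole relaxation} $\Q(G,k)$ is the set of points of $\HSTAB(G_k)$ that satisfy
(\ref{RASSIGN}).
\end{tdef}

A clique of $G_k$ either lies in a fiber or uses a single color. Thus $\Q(G,k)$ is given by
(\ref{RASSIGN})-(\ref{RNONNEG}) and the inequalities of the odd holes of $G_k$. The conjecture states that
$\P(G,k)=\Q(G,k)$ for every cactus $G$.

\subsection{Odd hole inequalities}

We will use the following observation several times.

\begin{tlem} \label{LBIP}
Let $G$ be a cycle, let $uv\in E$ and let $L$ be an assignment of lists of size at most two. Deleting from
$G_L$ the edges between the fibers of $u$ and $v$ leaves a bipartite graph.
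\end{tlem}
\begin{proof}
We build the bipartition fiber by fiber, along the path obtained from $G$ by deleting $uv$. If at most one
edge joins the new fiber to the previous one, the bipartition clearly extends. Otherwise, both fibers have
two nodes and are joined by a perfect matching. We then place each new node on the side opposite to its
mate.
\end{proof}

\begin{tdef}
Let $B$ be a hole of $G$ and let $f$ assign a color to each edge of $B$. For $v\in B$, let $L_f(v)$ be the
set of colors of the two edges of $B$ at $v$, and let $t_f$ be the number of vertices with $|L_f(v)|=1$.
We say that $f$ is \emph{admissible} if $t_f$ is odd and no two adjacent vertices have the same list of
size two. In that case, the \emph{$(B,f)$-inequality} is
\begin{equation} \label{RHOLE}
 \sum_{v\in B}~\sum_{j\in L_f(v)} x_{vj}\leq |B|-\frac{t_f+1}{2}.
\end{equation}
\end{tdef}

\begin{tlem} \label{LHOLES}
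Every $(B,f)$-inequality is the inequality of an odd hole of $G_k$, and so it is valid for $\P(G,k)$. If
$G\in\K$, all the odd holes of $G_k$ arise in this way.
\end{tlem}
\begin{proof}
If $f$ is admissible, the lists of two adjacent vertices of $B$ share only the color of the edge between
them. Hence $G_{L_f}$ is a hole of odd length $2|B|-t_f$, and (\ref{RHOLE}) is its inequality.

Now let $G\in\K$ and let $O=G_L$ be an odd hole. The fiber of a cut vertex is a clique, and a clique
cannot disconnect a hole. Thus $O$ lies over a single block $B$. The product of $K_m$ and $K_k$ is the
line graph of the bipartite graph $K_{m,k}$, which has no odd holes. Therefore $B$ is a cycle of length at
least four.

Since $O$ has no triangle, the lists have size at most two. Adjacent vertices of $B$ share at least one
color by Lemma \ref{LBIP}, and at most one because $O$ has no cycle of length four. Let $f(uv)$ be the
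color shared by $u$ and $v$. Each node of $O$ has a neighbor in $O$ outside its own fiber, so $L=L_f$.
Finally, $t_f$ is odd because $|O|=2|B|-t_f$.
\end{proof}

\noindent\textbf{Example.} Let $G$ be the cycle with vertices $1,2,3,4$ and let $k=3$. Giving colors
$1,1,2,3$ to the edges $41,12,23,34$ yields
\[ x_{11}+x_{21}+x_{22}+x_{32}+x_{33}+x_{43}+x_{41}\leq 3. \]
Consider the point with value $1/2$ on these seven variables and on $x_{12}$, and zero elsewhere. It
satisfies (\ref{RASSIGN})-(\ref{RNONNEG}) and violates this inequality.

\section{A complete description for graphs in $\K$} \label{SMAIN}

We prove a statement stronger than the conjecture, which also provides integral dual solutions.

\begin{tdef}
Let $w$ assign non-negative integer weights to the nodes of a graph $H$. A \emph{$w$-cover} is a family of
cliques and odd holes, with repetitions allowed, in which each node $z$ appears at least $w_z$ times. A
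clique costs $1$ and an odd hole $O$ costs $(|O|-1)/2$. We say that $H$ is \emph{strongly h-perfect} if,
for every such $w$, there is a $w$-cover of total cost $\alpha(H,w)$.
\end{tdef}

The cost of a $w$-cover is an upper bound for $wx$ on $\HSTAB(H)$. Both $\STAB(H)$ and $\HSTAB(H)$ are
rational polytopes that are down-monotone in the non-negative orthant, so they are determined by their
maxima for non-negative integer objectives. Hence strongly h-perfect graphs are h-perfect.

We use two known results.

\begin{tthm}[Egerv\'ary, see {\cite[Chapter 17]{SCHRIJVER}}] \label{TEGER}
In a bipartite graph with non-negative integer edge weights $w$, the maximum weight of a matching equals
the minimum of $\sum_v y_v$ over the non-negative integer vectors $y$ such that $y_u+y_v\geq w_{uv}$ for
every edge $uv$.
\end{tthm}

\begin{tthm}[Gerards \cite{GERARDS}] \label{TGER}
Let $H$ have no odd-$K_4$ as a subgraph, and let $w$ be non-negative integer node weights. Then
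$\alpha(H,w)$ is the minimum cost of a family of nodes, edges and odd cycles that covers each node $z$ at
least $w_z$ times, where nodes and edges cost $1$ and an odd cycle $C$ costs $(|C|-1)/2$.
\end{tthm}

The nodes of an odd cycle with a chord can be partitioned into a shorter odd cycle and some edges, at the
same cost. Thus graphs with no odd-$K_4$ are strongly h-perfect.

\subsection{Cycles}

\begin{tlem} \label{LTWO}
If $G$ is a cycle and all the lists of $L$ have size at most two, then $G_L$ contains no odd-$K_4$.
\end{tlem}
\begin{proof}
We distinguish two cases.\\
\textbf{Case 1: some adjacent vertices share at most one color}. By Lemma \ref{LBIP}, $G_L$ becomes
bipartite after deleting at most one edge. An odd-$K_4$ does not have this property, since each of its
edges is avoided by two of its four subdivided triangles.\\
\textbf{Case 2: all adjacent vertices share two colors}. Then all the lists are equal, and $G_L$ consists
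of two copies of $G$ with corresponding vertices joined. Drawing the copies as concentric circles gives a
plane graph with at most two odd faces. An odd-$K_4$ would divide the plane into four regions bounded by
odd cycles. Each of these regions would contain an odd face of $G_L$, which is impossible.
\end{proof}

\begin{tthm} \label{TCYCLE}
If $G$ is a cycle, then $G_k$ is strongly h-perfect for every $k$.
\end{tthm}
\begin{proof}
We construct a $w$-cover of cost $\alpha(G_k,w)$ by induction on the total weight. Let
$L(v)=\{j : w_{vj}>0\}$. If all the lists have size at most two, Lemma \ref{LTWO} and Theorem \ref{TGER}
give the cover inside $G_L$.

Otherwise, let $v$ be a vertex with $|L(v)|\geq 3$, and consider the clique $K=\{v\}\times L(v)$. We claim
that every stable set $S$ of maximum weight meets $K$. Suppose that it does not. We may assume that $S$
misses the whole fiber of $v$, because the other nodes of this fiber have weight zero. The set $S$ has at
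most one node over each of the two neighbors of $v$, and each of these nodes is adjacent to at most one
node of $K$. Hence some node of $K$ can be added to $S$. This increases the weight, and the claim follows.

Let $w'=w-\mathbf{1}_K$, which is non-negative. A stable set of maximum $w$-weight loses exactly one unit
when $w$ is replaced by $w'$. Any other stable set already has $w$-weight at most $\alpha(G_k,w)-1$.
Therefore $\alpha(G_k,w')=\alpha(G_k,w)-1$, and it suffices to add $K$ to the $w'$-cover given by the
inductive hypothesis.
\end{proof}

\subsection{Composition of blocks}

The next lemma is the standard integral counterpart of the clique cutset theorem of Chv\'atal
\cite{CHVATAL}. We include its proof for completeness.

\begin{tlem} \label{LSUM}
Let $H$ be the union of two induced subgraphs $H_1$ and $H_2$ whose common nodes form a clique $K$,
possibly empty. If $H_1$ and $H_2$ are strongly h-perfect, so is $H$.
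\end{tlem}
\begin{proof}
Given $w$, let $\beta=\alpha(H_2-K,w)$. For $z\in K$, define the integer $r_z\geq 0$ so that $\beta-r_z$
is the maximum weight of a stable set of $H_2-K$ that contains no neighbor of $z$. Let $w^1$ and $w^2$ be
the weights on $H_1$ and $H_2$ that agree with $w$ outside $K$ and satisfy
\[ w^1_z=\max\{w_z-r_z,0\}, \qquad w^2_z=r_z, \qquad \forall~ z\in K. \]
A stable set has at most one node in $K$, so $\alpha(H_2,w^2)=\beta$. The best extension of a stable set
$S$ of $H_1$ by nodes of $H_2-K$ has weight $w(S)-r(S\cap K)+\beta$. Replacing negative weights by zero
does not change the maximum weight of a stable set, and hence $\alpha(H,w)=\alpha(H_1,w^1)+\beta$. The
union of an optimal $w^1$-cover and an optimal $w^2$-cover is a $w$-cover of this cost.
\end{proof}

\begin{tthm} \label{TMAIN}
Let $G\in\K$ and $k\geq 1$. Then $G_k$ is strongly h-perfect, and $\P(G,k)$ is described by
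(\ref{RASSIGN})-(\ref{RNONNEG}) and the $(B,f)$-inequalities. In particular, the conjecture of Delle Donne
and Marenco holds.
\end{tthm}
\begin{proof}
If $G=K_m$, then $G_k$ is the line graph of $K_{m,k}$, and it is strongly h-perfect by Theorem
\ref{TEGER}. If $G$ is a cycle, we apply Theorem \ref{TCYCLE}. Any other graph of $\K$ is the union of two
smaller graphs of $\K$ with at most one common vertex. Their products with $K_k$ are disjoint or meet in
one fiber, so the first assertion follows from Lemma \ref{LSUM} by induction.

Consequently $\STAB(G_k)=\HSTAB(G_k)$. Imposing (\ref{RASSIGN}) on both sides gives $\P(G,k)=\Q(G,k)$, and
Lemma \ref{LHOLES} identifies the odd holes.
\end{proof}

Setting variables to zero defines a face of $\P(G,k)$. Thus the theorem also describes the polytopes of
list coloring and precoloring extension for the graphs in $\K$.

\subsection{Facets}

None of the odd hole inequalities can be omitted from this description.

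\begin{tthm} \label{TFACET}
Let $G\in\K$ and $k\geq\max\{3,\chi(G)\}$. Every $(B,f)$-inequality defines a facet of $\P(G,k)$, and it
is not implied by the other constraints of Theorem \ref{TMAIN}.
\end{tthm}
\begin{proof}
Write $L=L_f$ and $O=G_L$. Averaging a coloring over all the permutations of the colors shows that the
point with all coordinates $1/k$ belongs to $\P(G,k)$. It satisfies (\ref{RHOLE}) strictly, because
$|O|\geq 5$ and $k\geq 3$. Hence the face defined by (\ref{RHOLE}) is proper.

\noindent\textbf{Case $G=B$}. Let $S$ be a maximum stable set of $O$, regarded as a partial coloring.
Exactly one edge of $O$ has no end in $S$. Let $v$ be an uncolored vertex. If $|L(v)|=2$, that edge lies
in the fiber of $v$, so both neighbors of $v$ have colors from $L(v)$. If $|L(v)|=1$, at least one
neighbor of $v$ has the color in $L(v)$. In both situations, $L(v)$ and the colors of the neighbors of $v$
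amount to at most two colors, however the coloring is continued. Thus $S$ extends greedily to a coloring
that uses no other node of $O$. This coloring lies on the face.

Let $\lambda x=\lambda_0$ be an equation that holds on the face. For each vertex $v$, we can choose $S$
so that $v$ is uncolored and both of its neighbors have colors from $L(v)$. In the extended coloring, $v$
may then be given any color outside $L(v)$. Hence $\lambda_{vj}$ is the same for all $j\notin L(v)$.
After subtracting multiples of (\ref{RASSIGN}), we may assume that $\lambda$ vanishes outside $O$. For
each edge $zz'$ of $O$, there are two maximum stable sets of $O$ whose symmetric difference is $\{z,z'\}$,
so $\lambda_z=\lambda_{z'}$. Therefore $\lambda$ is a multiple of $\mathbf{1}_O$, and the face is a facet.

The same argument shows that, in any inequality defining this facet, the largest coefficients on the fiber
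of $v$ are exactly those indexed by $L(v)$, for every $v$. No other inequality of the description has this
property. Hence some point $y$ violates (\ref{RHOLE}) and satisfies all the other constraints.

\noindent\textbf{General case}. We extend $y$ from $B$ to $G$ one block at a time, so that each new block
$B'$ meets the previous ones in at most one vertex. If there is no such vertex, we use any coloring of
$B'$. If there is one, say $v$, we obtain for each $j$ a coloring of $B'$ that gives color $j$ to $v$ by
permuting colors, and we average these colorings with weights $y_{vj}$. Each constraint involves a single
block, so the resulting point violates only (\ref{RHOLE}). An irredundant inequality that defines a proper
face defines a facet.
\end{proof}

\subsection{Correspondence colorings}

In the correspondence colorings of Dvo\v{r}\'ak and Postle \cite{DP}, each edge of $G$ has its own rule
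for conflicts. A \emph{correspondence graph} over $G$ consists of a clique for each vertex, again called
its fiber, and an arbitrary matching between the fibers of each pair of adjacent vertices. The colorings
are the stable sets that meet every fiber, so they again span a face of the stable set polytope. For
cacti, just one more family of inequalities is needed.

\begin{tdef}
A \emph{twisted ladder} in a correspondence graph is an induced subgraph that has two nodes over each
vertex of an $m$-cycle of $G$ and is isomorphic to a cycle of length $2m$ together with its $m$ diameters.
\end{tdef}

A twisted ladder $M$ is bipartite if $m$ is odd. If $m$ is even, neither of the two stable sets of size
$m$ of the $2m$-cycle is stable in $M$, and the stability number of $M$ is $m-1$.

\begin{tthm}
Let $H$ be a correspondence graph over a cactus. Then $\STAB(H)$ is the set of points of $\HSTAB(H)$ that
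satisfy $x(M)\leq m-1$ for each twisted ladder $M$ on $2m$ nodes with $m$ even.
\end{tthm}
\begin{proof}
We allow these ladders in covers, at cost $m-1$, and we allow fractional multiplicities. It suffices to
find such a cover of cost $\alpha(H,w)$ for each non-negative integer $w$. The proofs of Lemma \ref{LSUM}
and Theorem \ref{TCYCLE} reduce the problem to a single block with at most two nodes of positive weight in
each fiber. Let $H'$ be the graph induced by these nodes.

The proofs of Lemmas \ref{LBIP} and \ref{LTWO} show that either $H'$ has no odd-$K_4$, and we are done, or
$H'$ is a twisted ladder with $m$ even. In the latter case, label its nodes by $\mathbb{Z}_{2m}$ along the
$2m$-cycle. Multiplication by the unit $m-1$ turns $H'$ into the circulant graph with differences $m-1$,
$m$ and $m+1$, which is an antiweb. Wagler \cite{WAGLER} proved that the stable set polytope of an antiweb
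is described by non-negativity and the rank inequalities, that is, $x(U)\leq\alpha(H',\mathbf{1}_U)$ for
all node sets $U$.

A proper induced subgraph of $H'$ falls under Case 1 of Lemma \ref{LTWO}. By Theorem \ref{TGER}, its rank
inequality is implied by clique and odd hole inequalities. The remaining rank inequality is that of the
ladder, and linear programming duality gives the required cover.
\end{proof}

\section{Graphs outside $\K$} \label{SCONV}

We now show that the class $\K$ in Theorem \ref{TMAIN} cannot be enlarged.

\begin{trem} \label{RSUPP}
If a node of an odd hole has value zero, the inequality of the hole follows from those of its edges. Thus
a non-negative point belongs to $\HSTAB(H)$ as soon as it satisfies the inequalities of the cliques and odd
holes contained in its support. In particular, induced subgraphs of h-perfect graphs are h-perfect.
\end{trem}

\subsection{Obstructions}

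The first lemma is a variant of Rubin's block lemma \cite{ERT}.

\begin{tlem} \label{LTHETA}
Every graph $G\notin\K$ has an induced theta.
\end{tlem}
\begin{proof}
Let $B$ be a block that is neither complete nor a cycle. If $B$ has a triangle, let $C$ be a maximal
clique containing it. Otherwise, let $C$ be a hole of $B$. Then $B-C$ is not empty, and each of its
components has at least two neighbors in $C$. Let $R$ be a shortest path in $B-C$ whose vertices have,
altogether, at least two neighbors in $C$.\\
\textbf{Case 1: $R$ is a single vertex $r$}. If $C$ is a clique, then $r$, two of its neighbors in $C$ and
one of its non-neighbors in $C$ induce a theta. Suppose that $C$ is a hole. If $r$ has exactly two
neighbors in $C$, then $C\cup\{r\}$ induces a theta. Otherwise, let $a,b,c$ be three neighbors of $r$ that
are consecutive, among its neighbors, along $C$. Since $B$ has no triangle, $a$ and $c$ are not adjacent.
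Hence $r$ and the path of $C$ from $a$ to $c$ through $b$ induce a theta.\\
\textbf{Case 2: $R$ has at least two vertices}. By minimality, $R$ is induced, each of its ends has
exactly one neighbor in $C$, these neighbors $a$ and $b$ are different, and the inner vertices of $R$ have
no neighbor in $C$. If $C$ is a hole, $C\cup R$ induces a theta. If $C$ is a clique, $\{a,b,c\}\cup R$
induces a theta for any third vertex $c\in C$.
\end{proof}

The two families in the next lemma are known obstructions \cite{CN,GS}. We give explicit fractional points
for them.

\begin{tlem} \label{LBAD}
The following graphs are not h-perfect:
\begin{enumerate}
\item[(a)] the line graph of a theta with two paths of odd length and one path of even length at least four,
\item[(b)] a graph formed by a triangle $\{z_1,z_2,z_3\}$, a node $z$, and paths of odd length from $z$ to
each $z_i$ that share only $z$, at most one of them of length one.
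\end{enumerate}
\end{tlem}
\begin{proof}
(a) The theta has an odd number $2r+1$ of vertices, so its matchings have at most $r$ edges. Give the
values $\frac13,\frac23,\frac13,\ldots,\frac13$ alternately to the edges of each odd path. Do the same on
the even path without its last edge, and give $\frac13$ to that edge. The values at each vertex add up to
$1$, except at one inner vertex of the even path, where they add up to $\frac23$. Hence the total is
$r+\frac13$.

The theta has no triangle, so the clique inequalities of its line graph hold. An odd hole $O$ of the line
graph corresponds to a cycle formed by the even path and one odd path. The values of the edges of this
cycle add up to $\frac23$ at three of its vertices and to $1$ at the others. Thus $x(O)=(|O|-1)/2$.

(b) The number $N$ of nodes is even. A stable set misses two nodes of the triangle, and the graph obtained
by deleting these two nodes has a perfect matching. Hence stable sets have at most $N/2-1$ nodes. Give the
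value $\frac13$ to $z,z_1,z_2,z_3$. On each path, starting from the side of $z$, give the values
$\frac23,\frac13,\ldots,\frac23,\frac13$ to the inner nodes. The clique inequalities hold. Each hole $O$
consists of two of the paths, so $x(O)=1+(|O|-3)/2=(|O|-1)/2$. The total is
$\frac43+\frac{N-4}{2}>\frac N2-1$.
\end{proof}

\begin{tthm} \label{TFOUR}
If $G\notin\K$, then $G_4$ is not h-perfect.
\end{tthm}
\begin{proof}
By Lemma \ref{LTHETA} and Remark \ref{RSUPP}, we may assume that $G$ is a theta, and it suffices to find
lists $L$ for which $G_L$ is not h-perfect. Let $u$ and $v$ be the branch vertices, and let $R_1,R_2,R_3$
be the paths from $u$ to $v$, of lengths $\ell_1,\ell_2,\ell_3$. We always take $L(u)=\{1,2,3\}$.

\noindent\textbf{Case $\ell_1,\ell_2,\ell_3\geq 2$}. Start with $L(v)=\{1,2,3\}$ and with the list $\{i\}$
on the inner vertices of $R_i$. Then proceed as follows.
\begin{itemize}
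\item If exactly one $\ell_i$ is odd, make no change.
\item If none or two of them are odd, number the paths so that $\ell_3$ is odd in the latter case. Give
$\{3,4\}$ to the first inner vertex of $R_3$, give $\{4\}$ to its other inner vertices, and set
$L(v)=\{1,2,4\}$.
\item If all three are odd, modify $R_3$ as in the previous item, give $\{2,3\}$ to the last inner vertex
of $R_2$, and set $L(v)=\{1,3,4\}$. Here $\ell_2,\ell_3\geq 3$, so the vertex with list $\{2,3\}$ is not
adjacent to $u$, and the vertex with list $\{3,4\}$ is not adjacent to $v$.
\end{itemize}
In each case, $G_L$ consists of two triangles joined by three disjoint paths. The length $m_i$ of the
$i$th path is $\ell_i+1$ if $R_i$ was modified, and $\ell_i$ otherwise. Exactly one $m_i$ is odd, and it
is at least $3$. Thus $G_L$ is the line graph of a theta with paths of lengths $m_i+1$, and Lemma
\ref{LBAD}(a) applies.

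\noindent\textbf{Case $\ell_1=1$ and $\ell_2,\ell_3\geq 3$}. Set $L(v)=\{1\}$. For $i\in\{2,3\}$, the
first two inner vertices of $R_i$ receive the lists $\{i,4\}$ and $\{4,1\}$ if $\ell_i$ is odd, and the
lists $\{i\}$ and $\{i,1\}$ if $\ell_i$ is even. The remaining inner vertices receive $\{1\}$. This
produces a path from $(u,i)$ to $(v,1)$ of length $\ell_i+2$ or $\ell_i+1$ respectively, which is odd. The
graph $G_L$ consists of these two paths, the edge between $(u,1)$ and $(v,1)$, and the triangle over $u$.
Lemma \ref{LBAD}(b) applies with $z=(v,1)$.

\noindent\textbf{Case $\ell_1=1$, $\ell_2=2$ and $\ell_3\geq 3$}. Let $p$ be the inner vertex of $R_2$.
Set $L(v)=\{1\}$ and $L(p)=\{1,2\}$, and treat $R_3$ as in the previous case. Then $G_L$ is the line graph
of a theta whose three paths have the edge sequences
\[ (u,1); \qquad (u,2),(p,2),(p,1); \qquad (u,3),\ldots,(v,1). \]
The last sequence has an even number of terms, at least six. Lemma \ref{LBAD}(a) applies.

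\noindent\textbf{Case $\ell_1=1$ and $\ell_2=\ell_3=2$}. Let $p$ and $q$ be the inner vertices of $R_2$
and $R_3$. Set $L(v)=\{1\}$, $L(p)=\{1,2\}$ and $L(q)=\{1,3\}$. A coloring from these lists would give the
colors $1,2,3$ to $v,p,q$ and leave no color for $u$. Hence the stable sets of $G_L$ have at most three
nodes. The graph $G_L$ consists of the hole
\[ (v,1),~(p,1),~(p,2),~(u,2),~(u,3),~(q,3),~(q,1) \]
and the node $(u,1)$, which is adjacent to all the nodes of this hole except $(p,2)$ and $(q,3)$. The
holes through $(u,1)$ have length four. Therefore, the point with value $\frac37$ on the displayed hole
and $\frac17$ on $(u,1)$ belongs to $\HSTAB(G_L)$. Its coordinates add up to $\frac{22}{7}>3$.
\end{proof}

\subsection{The characterization}

\begin{tthm} \label{TCHAR}
For a graph $G$, the following statements are equivalent:
\begin{enumerate}
\item[(i)] every block of $G$ is a cycle or a complete graph,
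\item[(ii)] $G_k$ is strongly h-perfect for every $k$,
\item[(iii)] $\P(G,k)=\Q(G,k)$ for every $k$,
\item[(iv)] $\P(G,k)=\Q(G,k)$ for some $k\geq\chi(G)+4$,
\item[(v)] $G_4$ is h-perfect.
\end{enumerate}
\end{tthm}
\begin{proof}
Theorem \ref{TMAIN} and its proof give (i) $\Rightarrow$ (ii) $\Rightarrow$ (iii), and
(iii) $\Rightarrow$ (iv) is trivial. Theorem \ref{TFOUR} gives (v) $\Rightarrow$ (i). It remains to prove
(iv) $\Rightarrow$ (v).

Let $x\in\HSTAB(G_4)$ and let $c$ be a coloring of $G$ with colors in $\{5,\ldots,k\}$. Extend $x$ to
$G_k$ by setting $x_{v\,c(v)}=1-\sum_{j=1}^4 x_{vj}$ for each $v$, and zero on the other new nodes. Within
the support of the extended point, a node $(v,c(v))$ has neighbors only in its own fiber. Hence it lies
on no hole of the support, and the cliques of the support that contain it lie in that fiber. By Remark
\ref{RSUPP}, the extended point belongs to $\Q(G,k)$, and so it is a convex combination of $k$-colorings.
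Restricting these colorings to the first four colors shows that $x\in\STAB(G_4)$.
\end{proof}

Theorem \ref{TMAIN} holds for every number of colors, whereas our converse uses four of them. We have not
determined which graphs outside $\K$ have an h-perfect product $G_3$, nor which of them satisfy
$\P(G,k)=\Q(G,k)$ for a particular $k\leq\chi(G)+3$.

\end{document}
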